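\documentclass[11pt]{article}
\usepackage[height=22cm,width=16cm,a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\sprod}[2]{\langle #1,#2\rangle}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\sign}{sign}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{A short proof of symbolic dynamics\\ for multi-bump magnetic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Knauf, Schulz and Siburg that the motion among $n\ge2$ rotationally symmetric magnetic bumps is semi-conjugate to the full shift on $n$ symbols. An orbit with any prescribed itinerary is obtained by taking a single supremum. We also correct the statement for fields that change sign.
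\end{abstract}

\section{Introduction and results}

Let $B:\bR^2\to\bR$ be a Lipschitz function, regarded as the strength of a magnetic field normal to the plane. With mass and charge set to one, a particle in the plane obeys
\begin{equation}\label{newton}
\ddot q=B(q)J\dot q,\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},
\end{equation}
and its energy $E=\frac12\norm{\dot q}^2$ is conserved.

Knauf, Schulz and Siburg \cite{KSS} studied fields made of $n\ge2$ rotationally symmetric bumps on disjoint discs. Their main theorem \cite[Thm.~3.4]{KSS} says that, for bumps in general position, a Poincar\'e map of the flow is semi-conjugate to the full shift on $n$ symbols. Their proof transports curves of initial conditions from disc to disc and obtains one-sided itineraries from nested intervals. Two-sided itineraries are then reached by a limit of orbits, and a case analysis keeps the limit away from the boundary of the section.

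The proof below needs none of these steps. Its unknowns are the impact parameters $a_i$ of the successive visits to the discs, and each visit gives one scalar equation. This equation is monotone in $a_{i-1}$ and $a_{i+1}$, and it changes sign as $a_i$ runs through its interval. Hence the supremum of all subsolutions is a solution. This yields the whole orbit at once, whatever the senses of rotation of the bumps.

One point in the statement needs care. The bumps in \cite{KSS} may change sign, but the proof of Lemma~2.8 there discards an integral of $B(r)r$ as being nonnegative. This serves to make the particle turn around each center in one sense only. We prove the theorem as stated under the weaker inequality \eqref{N} below (Theorem~\ref{main}). With no such condition the literal statement is false (Example~\ref{counter}). Our construction does not use \eqref{N}, however. It gives the semi-conjugacy for \emph{every} field in general position, once crossings of the section in opposite directions are allowed to cancel (Theorem~\ref{general}).

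The following earlier work is closest to ours.
\begin{itemize}
\item The setting comes from \cite{KSS}. So do the ideas for a single bump: the magnetic momentum, its critical value, the convexity of $\norm q^2$ and the divergence of the exit angle. We prove all that we use. Localized fields are also the subject of Schulz's thesis \cite{Sch}, whose text we have not been able to consult.
\item Knauf and Seri \cite{KS} treat strong constant fields on convex domains. They use cone fields and the scattering degree of \cite{Kn,KK}.
\item It is customary to describe multiple scattering by impact parameters and a deflection function; see, e.g., Troll \cite{Tr}.
\item Taking the supremum of subsolutions is Perron's method. Angenent \cite{An} applied it to monotone recurrence relations and their entropy, and Mar\`o \cite{Ma} used sub- and supersolutions in an impact problem. Our contribution is the reduction of the magnetic problem to such a relation.
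\end{itemize}

Section~\ref{one} contains one lemma about a single bump. The theorem is stated and proved in Section~\ref{sym}, and Section~\ref{concl} adds some remarks.

\section{Dynamics in a single symmetric bump}\label{one}

Rescaling time and replacing $B$ by $B/\sqrt{2E}$, we assume from now on that the speed is one.

Let $B=B(r)$ in polar coordinates $(r,\theta)$, let $R=\max\supp B$, and let $D=\{r\le R\}$. We assume $\max_r r|B(r)|\ge1$ and denote by $R^+\in(0,R)$ the largest solution of $r|B(r)|=1$. Thus
\begin{equation}\label{weak}
r|B(r)|<1\qquad\text{for } r>R^+ .
\end{equation}
Put $\epsilon=\sign B(R^+)$. By \eqref{newton}, the angular momentum $L=\sprod{q}{J\dot q}=r^2\dot\theta$ satisfies
\begin{equation}\label{polar}
\dot L=-Br\dot r,\qquad \tfrac{d}{dt}(r\dot r)=1+BL,\qquad (r\dot r)^2+L^2=r^2 .
\end{equation}
So the \emph{momentum} $I=L-\int_r^RB(s)s\,ds$ is conserved, and it equals $L$ for $r\ge R$. The circle $r=R^+$, traversed with $L=-\epsilon R^+$, is an orbit. Its momentum is the \emph{critical momentum}
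\[
I^+=-\epsilon R^+-\int_{R^+}^RB(s)s\,ds ,
\]
and $|I^+|<R$ by \eqref{weak}. We shall only use momenta in the interval
\[
W=[-R,I^+]\quad\text{if }\epsilon=1,\qquad W=[I^+,R]\quad\text{if }\epsilon=-1 .
\]

The inequality mentioned in the introduction is
\begin{equation}\label{N}
\mu(r):=R^++\epsilon\int_{R^+}^rB(s)s\,ds>0\qquad\text{for } R^+\le r\le R. \tag{N}
\end{equation}
The proof of \cite[Lemma~2.8]{KSS} uses $\mu\ge R^+$, which holds for instance if $B$ does not change sign on $[R^+,R]$. We assume \eqref{N} only where we say so. In any case, \eqref{weak} gives
\begin{equation}\label{mu}
2R^+-r<\mu(r)<r\qquad\text{for } r>R^+ .
\end{equation}

\begin{lem}\label{bump}
Consider an orbit that enters $D$ at time $0$ with momentum $a\in W$, and let $\Theta(a)$ be the total change of $\theta$ during its stay in $D$.
\begin{enumerate}
\item[(i)] The orbit remains in $\{r>R^+\}$. It leaves $D$ if and only if $a\ne I^+$.
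\item[(ii)] On any time interval spent in $D$, the function $\epsilon\theta$ increases by at most a constant $C$ independent of $a$. If \eqref{N} holds, then $\epsilon\dot\theta<0$.
\item[(iii)] The map $\Theta:W\to[-\infty,\infty]$ is continuous, with $\Theta(-\epsilon R)=0$ and $\Theta(I^+)=-\epsilon\cdot\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
After a reflection we may assume $\epsilon=1$. Conservation of $I$ reads
\begin{equation}\label{L}
-L=\mu(r)+(I^+-a)\ge\mu(r).
\end{equation}

(i) At $r=R^+$ this would force $L=-R^+$ and $\dot r=0$, which are initial data of the circular orbit. So $r>R^+$ by uniqueness. Consequently $\frac{d}{dt}(r\dot r)\ge1-r|B|>0$, and $r^2$ is strictly convex in time. Since $|r\dot r|\le R$ in $D$, the same inequality shows that
\begin{equation}\label{time}
\text{for each $\rho>R^+$, the time spent in $\{\rho\le r\le R\}$ is bounded uniformly in $a$.}
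\end{equation}
If the orbit never leaves $D$, then $r$ decreases, and $r\to R^+$ by \eqref{time}. In this limit, \eqref{L} and $|L|\le r$ give $a=I^+$. Conversely, if $a=I^+$, then $|L|=|\mu(r)|<r$. So $\dot r$ never vanishes and the orbit stays in $D$.

(ii) By \eqref{L}, $\dot\theta\ge0$ requires $\mu(r)\le0$, which \eqref{N} excludes. In general it requires $r>2R^+$, by \eqref{mu}. Now use \eqref{time} and $|\dot\theta|\le1/r$.

(iii) For $a=-R$ the orbit only touches $D$, so $\Theta=0$. For $a=I^+$ we have $\dot\theta=-\mu(r)/r^2\to-1/R^+$, so $\Theta=-\infty$. Away from $I^+$ the exit time is continuous in $a$, because $r^2$ is strictly convex, and hence so is $\Theta$. Finally fix $t>0$. For $a$ near $I^+$ the orbit is still in $D$ at time $t$, and (ii) gives $\Theta(a)\le\theta(t)-\theta(0)+C$. Letting first $a\to I^+$ and then $t\to\infty$, we get $\Theta(a)\to-\infty$.
\end{proof}

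Time reversal, combined with the reflection $\theta\mapsto-\theta$, preserves \eqref{newton} and $I$. So an orbit that \emph{leaves} $D$ with momentum $I^+$ has spent its whole past in $\{R^+<r<R\}$. It satisfies (ii), and $\epsilon\theta\to\infty$ as $t\to-\infty$.

\section{Symbolic dynamics}\label{sym}

Now let $B=\sum_{k=1}^nB_k$, where $B_k$ is rotationally symmetric about $q_k$ and the supporting discs $D_k$ are pairwise disjoint. Before the rescaling, the energy is required to satisfy
\[
0<E\le E^\circ:=\min_k\max_{r}\tfrac12\big(rB_k(r)\big)^2 .
\]
This says that Section~\ref{one} applies to every bump. It provides $R_k$, $R_k^+$, $\epsilon_k$, $I_k^+$, $W_k$ and $\Theta_k$.

We first describe the free flights. Let $k\ne l$ and $q_l-q_k=d(\cos\psi,\sin\psi)$. An oriented line with direction angle $\phi$ has constant angular momenta $a$ about $q_k$ and $b$ about $q_l$, and $a-b=d\sin(\phi-\psi)$. Since $R_k+R_l<d$, each pair $(a,b)\in W_k\times W_l$ belongs to exactly one line that meets first $D_k$ and then $D_l$. This line has $\phi=\psi+\arcsin\frac{a-b}{d}$. It leaves $D_k$ and enters $D_l$ at the polar angles
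\[
\alpha_{k,l}(a,b)=\phi-\arcsin\frac a{R_k},\qquad
\beta_{k,l}(a,b)=\phi+\pi+\arcsin\frac b{R_l}
\]
about $q_k$ and $q_l$, respectively. Let $\ell_{k,l}(a,b)$ be the segment between these two points. Then
\begin{equation}\label{mono}
\text{$\alpha_{k,l}$ decreases and $\beta_{k,l}$ increases in each of the two variables.}
\end{equation}
This follows by differentiation: the line cuts disjoint chords from the two discs, so the distance $\sqrt{d^2-(a-b)^2}$ of their midpoints exceeds both half-lengths $\sqrt{R_k^2-a^2}$ and $\sqrt{R_l^2-b^2}$.

By \eqref{mono}, the endpoints of the segments $\ell_{k,l}(a,b)$ fill the arcs $A_{k,l}\subset\partial D_k$ and $B_{l,k}\subset\partial D_l$ between the lines with momenta $(\min W_k,\min W_l)$ and $(\max W_k,\max W_l)$. If $\epsilon_k=\epsilon_l$, one of these lines is tangent to both discs and the other is critical for both. Otherwise each is tangent to one disc and critical for the other. So these are the arcs used in \cite{KSS}.

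\begin{defin}[{\cite[Def.~3.2]{KSS}}]
The field $B$ is \emph{in general position} with respect to $E$ if
\begin{enumerate}
\item $\conv(A_{k,l}\cup B_{l,k})$ is disjoint from $\supp B_m$ whenever $k,l,m$ are distinct, and
\item each $\partial D_k$ contains a point $q_k^*$ outside $\bigcup_{l\ne k}(A_{k,l}\cup B_{k,l})$.
\end{enumerate}
\end{defin}

Since $\partial D_m\subset\supp B_m$, the first condition keeps each segment $\ell_{k,l}(a,b)$ away from all other discs. Hence these segments are trajectories. Fix any points $q_k^*$ as in the second condition, and measure the polar angle about $q_k$ from the ray through $q_k^*$. This changes $\alpha_{k,l}$ and $\beta_{k,l}$ by constants. As the arcs avoid the rays, the constants can be chosen so that
\begin{equation}\label{range}
0<\alpha_{k,l}<2\pi,\qquad 0<\beta_{k,l}<2\pi\qquad\text{on } W_k\times W_l .
\end{equation}

Let $P_k$ be the set of unit vectors that are based on the open segment from $q_k$ to $q_k^*$ and are transversal to it, and let $P_E=\bigcup_kP_k$. The Poincar\'e map $p$ sends a point to the next intersection of its orbit with $\overline{P_E}$, if there is one, and $p^{-1}$ sends it to the previous one. Put
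\[
\Lambda_E=\{x\in P_E\mid p^i(x)\in P_E\text{ for all }i\in\bZ\},\qquad S=\{1,\dots,n\}^{\bZ}.
\]
The coding map $h:\Lambda_E\to S$ is defined by $p^i(x)\in P_{h(x)_i}$. It satisfies $h\circ p=\sigma\circ h$, where $\sigma$ is the left shift.

\begin{thm}\label{main}
Let $B$ be in general position with respect to $E\in(0,E^\circ]$, and let each bump satisfy \eqref{N}. Then $h:\Lambda_E'\to S$ is continuous and surjective for some nonempty $p$-invariant set $\Lambda'_E\subset\Lambda_E$. Thus $p|_{\Lambda_E'}$ is semi-conjugate to the full shift.
\end{thm}

For $\Lambda_E'$ one may take $\Lambda_E$ itself or, as in \cite{KSS}, the set of those points of $\Lambda_E$ whose trajectories avoid the open discs $\{\norm{q-q_k}<R_k^+\}$.

\subsection{Proof of Theorem~\ref{main}}

A \emph{visit} of an orbit is a maximal time interval spent in one disc. Follow the polar angle $\theta$ continuously along a visit. The multiples of $2\pi$ strictly between its initial and final values, which may be infinite, are called the \emph{levels} of the visit.

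Split a given sequence $s\in S$ into maximal constant blocks, numbered consecutively. Block $i$ consists of $j_i\in\{1,2,\dots,\infty\}$ copies of a symbol $k_i$. A block is infinite exactly if it is the first or the last one. The next result does not assume \eqref{N}.

\begin{prop}\label{orbit}
Let $B$ be in general position. For every $s\in S$ there is an orbit whose visits correspond, in order, to the blocks of $s$ as follows. Visit $i$ takes place in $D_{k_i}$, has momentum in $W_{k_i}$, stays in $\{r\ge R_{k_i}^+\}$ and has exactly $j_i$ levels. All entries and exits are transversal and avoid the points $q_k^*$.
\end{prop}

\begin{proof}
If $s$ is constant, take the circular orbit. Otherwise let $X$ be the set of sequences $a=(a_i)$ with $a_i\in W_{k_i}$ for finite blocks and $a_i=I_{k_i}^+$ for infinite blocks. For every finite block define $G_i:X\to[-\infty,\infty]$ by
\[
G_i(a)=\beta_{k_{i-1},k_i}(a_{i-1},a_i)+\Theta_{k_i}(a_i)-\alpha_{k_i,k_{i+1}}(a_i,a_{i+1})+2\pi\epsilon_{k_i}j_i .
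\]
This is a continuous function of $(a_{i-1},a_i,a_{i+1})$. By \eqref{mono} it is nondecreasing in $a_{i-1}$ and $a_{i+1}$. Moreover,
\begin{equation}\label{signs}
G_i(a)>0\ \text{ if } a_i=\min W_{k_i},\qquad G_i(a)<0\ \text{ if } a_i=\max W_{k_i}.
\end{equation}
Indeed, at the endpoint $-\epsilon_{k_i}R_{k_i}$ we have $\Theta_{k_i}=0$, so $G_i$ has the sign $\epsilon_{k_i}$ by \eqref{range} and $j_i\ge1$. At the endpoint $I^+_{k_i}$ we have $G_i=-\epsilon_{k_i}\cdot\infty$.

Call $a\in X$ a \emph{subsolution} if $G_i(a)\ge0$ for all finite blocks. By \eqref{signs}, the left endpoints give a subsolution. Let $\bar a\in X$ be the coordinatewise supremum of all subsolutions. For each subsolution $a$,
\[
G_i(\bar a_{i-1},a_i,\bar a_{i+1})\ge G_i(a_{i-1},a_i,a_{i+1})\ge0 .
\]
Letting $a_i\to\bar a_i$ shows that $\bar a$ is a subsolution. In particular $\bar a_i<\max W_{k_i}$ for finite blocks. If some $G_i(\bar a)$ were positive, we could increase $\bar a_i$ slightly, keeping $G_i$ positive and decreasing no other $G_m$. This contradicts the definition of $\bar a$. Hence $G_i(\bar a)=0$ for all finite blocks, and by \eqref{signs} the corresponding $\bar a_i$ are interior points of $W_{k_i}$.

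Consider the segments $\ell_i=\ell_{k_i,k_{i+1}}(\bar a_i,\bar a_{i+1})$, and let block $i$ be finite. A particle arriving along $\ell_{i-1}$ enters $D_{k_i}$ with momentum $\bar a_i$ at the angle $\beta=\beta_{k_{i-1},k_i}(\bar a_{i-1},\bar a_i)$. By Lemma~\ref{bump} and $G_i(\bar a)=0$, it leaves at the angle
\[
\beta+\Theta_{k_i}(\bar a_i)=\alpha_{k_i,k_{i+1}}(\bar a_i,\bar a_{i+1})-2\pi\epsilon_{k_i}j_i .
\]
So it leaves at the initial point of $\ell_i$, and by \eqref{range} the visit has $j_i$ levels. An outgoing unit vector at a given boundary point is determined by its momentum. Therefore the particle continues along $\ell_i$.

Thus all the $\ell_i$ lie on one orbit. For an infinite last or first block the momentum is critical, so this orbit winds in the disc forever in the future or past, respectively. Entries and exits are transversal because $|\bar a_i|<R_{k_i}$, and they avoid the $q_k^*$ by \eqref{range}.
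\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Given $s\in S$, take the orbit just constructed. By \eqref{N} and Lemma~\ref{bump}(ii), $\dot\theta\neq0$ during each visit. So the orbit meets $\overline{P_E}$ exactly once for each level and nowhere else. These intersections belong to $P_E$, since $\dot\theta\ne0$ and $0<r<R_{k_i}$ there. They spell the sequence $s$, and the intersection $x$ that corresponds to $s_0$ satisfies $x\in\Lambda_E'$ and $h(x)=s$.

The section $P_E$ is transversal to the flow and relatively open in the compact set $\overline{P_E}$. Hence $p$ and $p^{-1}$ are continuous on $\Lambda_E$. The sets $\overline{P_k}$ are disjoint, so each coordinate of $h$ is locally constant, and $h$ is continuous.
\end{proof}

\subsection{Fields that reverse the sense of rotation}

The proof of Theorem~\ref{main} is complete, and we turn to the role of \eqref{N}. Without it an orbit may cross a section back and forth, and $h$ records every crossing. This can destroy surjectivity.

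\begin{ex}\label{counter}
Let $E=\frac12$, $q_1=(0,0)$ and $q_2=(2,0)$. Choose a smooth, $C^2$-small function $\theta_0$ with support $[\frac12,1]$ that takes both signs. Let $\gamma$ be the curve $\theta=\theta_0(r)$ from $q_2$ to $q_1$. Its curvature is a function of $r$, so $\gamma$ is a trajectory of a smooth radial field $B_0$. This field is supported in $[\frac12,1]$, with $\max\supp B_0=1$ and $|B_0|\le\frac1{10}$. As $L=0$ at both ends of $\gamma$, we have $\int_0^1B_0(s)s\,ds=0$. For small $\eta>0$ take the radial profiles
\[
B_2(r)=10\,\eta^{-1}\max(1-r/\eta,0),\qquad B_1(r)=B_0(r)+B_2(r).
\]
Then $R_1=1$, $R_2=\eta$, $\epsilon_1=\epsilon_2=1$ and $I_1^+=I_2^+<0$. The formulas for $\alpha$ and $\beta$ show that $A_{1,2}$ and $B_{2,1}$ lie in the open upper half-plane, and the other two arcs are their mirror images. So the field is in general position, and $q_1^*=(1,0)$ is an admissible choice.

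We claim that, for small $\eta$, every excursion from $D_2$ back to $D_2$ meets the segment $[q_1,q_1^*]$ at least twice. Then no sequence in $h(\Lambda_E)$ contains the word $2,1,2$, and $h$ is not surjective.

An excursion consists of two straight pieces and one visit to $D_1$. A trajectory of $B_0$ crosses $D_1$ in time less than $3$, because $3\cos\frac3{10}>2$. It therefore turns by at most $\frac3{10}$ and cannot return to $D_2$. So the excursion must reach the disc $\{\norm q\le\eta\}$. Up to its first arrival there, it is a trajectory of $B_0$ of bounded length.

As $\eta\to0$, any limit of such initial pieces is a trajectory of $B_0$ from $q_2$ to the origin. It has momentum $0$, so it starts radially and equals $\gamma$. Now $\gamma$ passes from one side of $[q_1,q_1^*]$ to the other within $\{\frac12<r<1\}$. By compactness, so does the initial piece of every excursion once $\eta$ is small. Time reversal and reflection give the same for the final piece, which proves the claim.
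\end{ex}

The remedy is to count net crossings. On the orbits constructed in Proposition~\ref{orbit}, \emph{mark} for each level of each visit the first point at which $\theta$ attains it. Let $\Lambda_E^*\subset\overline{P_E}$ be the set of marked points. Let $p^*$ send each of them to the next one on its orbit, and let $h^*:\Lambda_E^*\to S$ be the coding map of $p^*$. Under \eqref{N} every crossing is marked, so that $p^*$ and $h^*$ are restrictions of $p$ and $h$.

\begin{thm}\label{general}
For every field in general position with respect to $E\in(0,E^\circ]$, the map $h^*:\Lambda_E^*\to S$ is continuous and surjective, and $h^*\circ p^*=\sigma\circ h^*$.
\end{thm}

\begin{proof}
The identity holds by definition, and surjectivity is Proposition~\ref{orbit}. For $x\in\Lambda_E^*$, normalize $\theta(0)=0$ in the current visit. Levels are first attained in monotone order, so the levels on the two sides of $0$ count the marks of this visit before and after $x$. These two counts, the numbers of levels of the other visits, and the order of the discs determine $h^*(x)$.

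Let $x_\nu\to x$ in $\Lambda_E^*$. The entries and exits of the orbit of $x$ are transversal and avoid the $q_k^*$. So any finitely many consecutive ones persist for large $\nu$, at nearly the same angles. Hence each finite count for $x$ is eventually the same for $x_\nu$. If a count is infinite for $x$, then $\theta$ diverges along that visit. By continuous dependence and the uniform bound in Lemma~\ref{bump}(ii), the corresponding count for $x_\nu$ tends to infinity. Thus $h^*(x_\nu)\to h^*(x)$.
\end{proof}

We do not claim that $p^*$ is continuous when \eqref{N} fails, since an orbit may then touch a section tangentially.

\section{Conclusion and further remarks}\label{concl}

The existence of orbits with all itineraries rests on three facts: the angle $\Theta_k$ runs continuously from zero to infinity, the entry and exit angles are monotone, and they stay in $(0,2\pi)$. Neither hyperbolicity of the circular orbits nor monotonicity of $\Theta_k$ is used. In particular, the threshold energy $E=E^\circ$ needs no separate treatment.

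The solution $\bar a$ is canonical, being the largest subsolution. If $s$ is periodic and not constant, the set of subsolutions is invariant under a shift of the block index, and hence so is $\bar a$. Together with the circular orbits, this shows that every periodic itinerary is realized by a closed orbit, which does not follow from a semi-conjugacy alone.

Example~\ref{counter} depends on the choice of $q_1^*$. We do not know whether every field in general position admits some choice of the points $q_k^*$ for which $h$ itself is surjective.

\begin{thebibliography}{KSS}

\bibitem[An]{An} S.~B. Angenent: \emph{Monotone recurrence relations, their Birkhoff orbits and topological entropy.} Ergodic Theory Dynam. Systems \textbf{10}, 15--41 (1990).

\bibitem[Kn]{Kn} A. Knauf: \emph{Qualitative aspects of classical potential scattering.} Regul. Chaotic Dyn. \textbf{4}, no.~1 (1999).

\bibitem[KK]{KK} A. Knauf, M. Krapf: \emph{The non-trapping degree of scattering.} Nonlinearity \textbf{21}, 2023--2041 (2008).

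\bibitem[KSS]{KSS} A. Knauf, F. Schulz, K.~F. Siburg: \emph{Positive topological entropy for multi-bump magnetic fields.} Nonlinearity \textbf{26}, 727--743 (2013). Our numbering and comments refer to the version arXiv:1208.5437.

\bibitem[KS]{KS} A. Knauf, M. Seri: \emph{Symbolic dynamics of magnetic bumps.} arXiv:1612.03670.

\bibitem[Ma]{Ma} S. Mar\`o: \emph{Chaotic dynamics in an impact problem.} arXiv:2004.09948.

\bibitem[Sch]{Sch} F. Schulz: \emph{Symbolic dynamics and scattering theory for localized magnetic fields.} Dissertation, TU Dortmund (2013), doi:10.17877/DE290R-7522.

\bibitem[Tr]{Tr} G. Troll: \emph{Truncated horseshoes and formal languages in chaotic scattering.} arXiv:chao-dyn/9310003.

\end{thebibliography}

\end{document}
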